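\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\def\sH{\mathcal{H}}
\def\sS{\mathcal{S}}
\def\sR{\mathcal{R}}
\def\sE{\mathcal{E}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\hV{\hat V}
\def\cV{\check V}
\def\eps{\varepsilon}
\newenvironment{proof}{\noindent{\bf proof }}{\begin{flushright}$\blacksquare$\end{flushright}}

\begin{document}
\title{Lower bounds for the entanglement cost\\
of antisymmetric and Werner states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two lower bounds on the entanglement cost $E_c$ of bipartite $d$-level
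systems are proved, both independent of $d$. An antisymmetric state at trace
distance $\delta$ from the mixtures of Slater determinants costs at least one
ebit plus a constant times $\delta^2$. A state whose swap expectation is
$-c<0$ costs at least $(1-o(1))\frac{c^2}{4}\log_2\frac1{c^2}$ ebit as
$c\to0$, where earlier bounds are of order $c^2$. The second bound is sharp,
including its constant. It follows that the entanglement cost of every Werner
state is within a universal factor of its entanglement of formation, and that
their ratio tends to one at both ends of the entangled range, uniformly in
$d$. Whether the two are equal throughout that range is left open.
\end{abstract}

\section{Introduction}
The entanglement cost is the regularized entanglement of formation,
$E_c(\rho)=\lim_nE_f(\rho^{\otimes n})/n$ \cite{HHT}. We use natural
logarithms, so one ebit is $\ln2$. Shimono \cite{S} proved
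$E_c\ge\ln\frac{d}{d-1}$ for every state supported on the antisymmetric
subspace $\sH_-$ of $\CC^d\otimes\CC^d$. Yura \cite{Y} found the value $\ln2$
for $d=3$. Christandl, Schuch and Winter \cite{CSW} obtained $\ln\frac43$ for
all $d$, and the recent work of Guo, Yao and Zhou \cite{GYZ} gives
$\frac12\ln\frac{2d}{d-1}$. These bounds take the same value on all
antisymmetric states.

A state may also be only partly antisymmetric. Let $F$ be the swap and
$c=-\Tr F\rho$, so that $\rho$ has weight $\frac{1+c}2$ on $\sH_-$. For given
$c>0$ the cheapest state is the Werner state, whose entanglement of formation
behaves as $\frac{c^2}4\ln\frac1{c^2}$ for small $c$ \cite{VW}. For $d=2$ this
is also its cost \cite{Fang,Dong}. For general $d$, \cite{GYZ} gives
\[
E_c\ge\tfrac12\bigl(\ln2-h(\tfrac{1+c}2)\bigr)\sim c^2/4 ,
\]
where $h$ is the binary entropy. The lower bounds that come from relative
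entropies of entanglement or from collision entropies are all $O(c^2)$ on
Werner states. Thus even the order of magnitude of the cost was undetermined.

\medskip\noindent
This paper proves the following, with absolute constants $\kappa,c_0>0$.
\begin{itemize}
\item Every antisymmetric state satisfies $E_c\ge\ln2+\kappa\delta^2$, where
$\delta$ is its trace distance to the mixtures of Slater determinants
(Theorem \ref{th:anti}). So the cost is one ebit for these mixtures and for no
other antisymmetric state.
\item Every state with $0<c\le c_0$ satisfies
$E_c\ge\frac{c^2}4(L-62\ln L)$, where $L=\ln\frac1{c^2}$
(Theorem \ref{th:main}). This determines the cost of Werner states to leading
order (Corollary \ref{cor:werner}).
\end{itemize}

The first result bounds the purity of the reduced state, as in \cite{Y,CSW},
and uses a theorem of \cite{GYZ} to pass from two copies to $n$ copies. Its new
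part is the term $\kappa\delta^2$, which comes from a stability estimate for two
copies. The constant term $\ln2$ is a quick consequence of \cite{GYZ}, and no
priority is claimed for it. (A related purity formula of X.~Wang, which I have
not seen, is mentioned in \cite{Q}.)

The second result is the main one, and it does not use \cite{GYZ}. We measure
the pairs one at a time and bound the entanglement lost at each step, as was
done for qubits in \cite{Dong,AF}. The block-matrix inequalities of those
papers need a two-level system. In their place we write the loss as an integral,
over scales, of errors of low-rank approximation, and we use the swapped vector
to improve the approximation. About $L$ scales contribute $c^2/4$ each.

\section{Results}
\subsection{Problem Setup}
Let $\sH_A=\sH_B=\CC^d$ with $d\ge2$, let $P_\pm=(1\pm F)/2$, and let $\sH_-$
be the range of $P_-$. All spaces are finite-dimensional.

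\begin{Notation}[norms and constants]
A bipartite vector is identified with its coefficient matrix, whose rows belong
to Alice. We write $\|\cdot\|_r$ for the Schatten norms,
$\|\cdot\|=\|\cdot\|_2$, $\langle X,Y\rangle=\Tr X^*Y$ and
$|X|=(X^*X)^{1/2}$. The entropy of entanglement of a unit vector is $E(\psi)$.
The constants in $\lesssim$ and $O(\cdot)$ are absolute. In particular they
depend on no dimension.
\end{Notation}

\begin{Definition}[$\sS$, $\delta$]
A Slater determinant is a unit vector of the form $x\otimes y-y\otimes x$. Let
$\sS$ be the convex hull of the projectors onto Slater determinants. For a state
$\sigma$ on $\sH_-$ put
$\delta(\sigma)=\min_{\omega\in\sS}\|\sigma-\omega\|_1$.
\end{Definition}

\begin{Definition}[Werner states]
For $0<c\le1$, $\rho_{d,c}$ is the linear combination of $P_+$ and $P_-$ with
trace one and $\Tr F\rho_{d,c}=-c$.
\end{Definition}
These are the entangled Werner states. By \cite{VW},
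\begin{equation}\label{eq:vw}
E_f(\rho_{d,c})=\sE(c):=h\Bigl(\frac{1-\sqrt{1-c^2}}2\Bigr)
=\frac{c^2}4\Bigl(\ln\frac1{c^2}+O(1)\Bigr).
\end{equation}

\subsection{Propositions and theorems: antisymmetric states}
For a multipartite operator $M\ge0$, let $h_{\rm sep}(M)$ be its largest
expectation in a fully product unit vector. Theorem 1 of \cite{GYZ}, which they
report was proved independently by Nilsson, states that for any number of
parties
\begin{equation}\label{eq:gyz}
h_{\rm sep}(M^{\otimes n})^2\le h_{\rm sep}(M\otimes\bar M)^n .
\end{equation}
Here the bar is entrywise conjugation, and tensor factors are grouped by party.
For a bipartite operator $D$ put $\nu(D)=\max_{\|\psi\|=1}\|D\psi\|_4^4$.

\begin{Lemma}\label{lem:pair}
Let $D\ge0$ act on $\sH_A\otimes\sH_B$, and let $\rho$ be supported on its
range. With the inverse taken on that range,
\[
E_c(\rho)\ge-\tfrac12\ln\nu(D\otimes\bar D)-2\ln\Tr\rho D^{-2}.
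\]
\end{Lemma}
\begin{proof}
The expression $\Tr(D\psi_1)(D\psi_2)^*(D\psi_3)(D\psi_4)^*$ is the inner
product of a tensor $\tau_D$ with
$\psi_1\otimes\bar\psi_2\otimes\psi_3\otimes\bar\psi_4$. By H\"older's
inequality, $h_{\rm sep}(|\tau_D\rangle\langle\tau_D|)=\nu(D)^2$. The map
$D\mapsto\tau_D$ respects tensor products and conjugation, so (\ref{eq:gyz})
gives $\nu(D^{\otimes n})\le\nu(D\otimes\bar D)^{n/2}$. Every member $\psi$ of
a decomposition of $\rho^{\otimes n}$ lies in the range of $D^{\otimes n}$.
Hence
\[
E(\psi)\ge-\ln\|\psi\|_4^4\ge-\tfrac n2\ln\nu(D\otimes\bar D)
-2\ln\langle\psi,(D^{-2})^{\otimes n}\psi\rangle .
\]
Average over the decomposition and use concavity of the logarithm.
\end{proof}

The inequality $\lambda_1+\lambda_2\le\frac12$ in the next proof belongs to the
two-copy distillability problem for Werner states, solved in \cite{FGP}, and is
not claimed as new.

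\begin{Lemma}\label{lem:two}
Let $\psi\in\sH_-\otimes\sH_-$ be a unit vector and write
$\|\psi\|_4^4=\frac14-\eps$. Then $\eps\ge0$. Moreover there is a unit vector
$\varphi\in\sH_-\otimes\sH_-$ with $\|\psi-\varphi\|\lesssim\sqrt\eps$ whose
marginals on $A_1B_1$ and on $A_2B_2$ belong to $\sS$.
\end{Lemma}
\begin{proof}
Let $F_i$ swap $A_i$ and $B_i$, and let $\Pi=P_-\otimes P_-$. Since
$F_1F_2\psi=\psi$, the matrix $\psi$ is symmetric. Takagi's factorization gives
$\psi=\sum_k\sqrt{\lambda_k}\,u_k\otimes u_k$, with orthonormal
$u_k\in\CC^d\otimes\CC^d$ and $\lambda_1\ge\lambda_2\ge\cdots$.

Let $x,y\in\CC^d\otimes\CC^d$ have marginals $x_1,x_2$ and $y_1,y_2$, and let
$\xi=x\otimes y+y\otimes x$. Then $F_1\xi=F_2\xi$, so
\begin{equation}\label{eq:xi}
\Pi\xi=\tfrac12(1-F_1)\xi,\qquad
\|\Pi\xi\|^2=\tfrac12\|\xi\|^2-\Tr x_1y_1-\Tr x_2y_2 .
\end{equation}
The vector $\xi=\alpha^2u_1\otimes u_1+\beta^2u_2\otimes u_2$ has this form,
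with $x,y=(\alpha u_1\pm i\beta u_2)/\sqrt2$. For $\alpha^4=\lambda_1$ and
$\beta^4=\lambda_2$ we get
$\|\xi\|^2=\langle\Pi\xi,\psi\rangle\le\|\xi\|/\sqrt2$, that is,
$\lambda_1+\lambda_2\le\frac12$. Thus all terms are nonnegative in the identity
\begin{equation}\label{eq:eps}
\eps=\tfrac12(\tfrac12-\lambda_1-\lambda_2)
+(\lambda_1-\lambda_2)(\tfrac12-\lambda_1)
+\sum_{k\ge3}\lambda_k(\lambda_2-\lambda_k).
\end{equation}
For the second assertion we may assume that $\eps$ is small.

Suppose $\lambda_1\ge\frac38$. Then (\ref{eq:eps}) gives
$\lambda_1\ge\frac12-4\eps$. Let $\varphi$ be $\Pi(u_1\otimes u_1)$,
normalized. By (\ref{eq:xi}),
$\langle\varphi,\psi\rangle\ge\sqrt{2\lambda_1}\ge1-8\eps$. If
$u_1=\sum_av_a\otimes|a\rangle$, then $\varphi$ is proportional to
$\sum_{a,b}(v_a\otimes v_b-v_b\otimes v_a)_{A_1B_1}\otimes|ab\rangle_{A_2B_2}$.
So its first marginal is in $\sS$, and by symmetry so is the second.

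Suppose $\lambda_1<\frac38$. Then (\ref{eq:eps}) gives
$\lambda_1,\lambda_2=\frac14+O(\eps)$. Since $\lambda_5\le\frac15$, it also
gives $\sum_{k\ge5}\lambda_k=O(\eps)$. Take $\alpha=\beta=1$, so that $x,y$ are
unit vectors and $\|\xi\|^2=2$. Now $\langle\Pi\xi,\psi\rangle=1+O(\eps)$, and
(\ref{eq:xi}) yields
\[
\Tr x_1y_1+\Tr x_2y_2=O(\eps),\qquad\|\psi-\Pi\xi\|=O(\sqrt\eps).
\]
Therefore $F_1\xi=\xi-2\Pi\xi$ is within $O(\sqrt\eps)$ of
$-2\sum_{k=3,4}\sqrt{\lambda_k}\,u_k\otimes u_k$, which has rank at most two.
The two largest squared singular values of $F_1\xi$ then add up to $2-O(\eps)$,
so $\|F_1\xi\|_4^4\ge2-O(\eps)$.

Regard $x,y$ as $d\times d$ matrices. Up to a permutation of columns,
$F_1\xi=G+G'$ with $G=y\otimes x^T$ and $G'=x\otimes y^T$. Here
\[
\|G^*G'\|^2=\|GG'^*\|^2=\Tr x_1y_1\cdot\Tr x_2y_2=O(\eps^2).
\]
Hence $\|F_1\xi\|_4^4=2\|x\|_4^4\|y\|_4^4+O(\eps)$, and both $\|x\|_4^4$ and
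$\|y\|_4^4$ are $1-O(\eps)$. So $x,y$ are within $O(\sqrt\eps)$ of product
vectors $x',y'$. Then $\psi$ is within $O(\sqrt\eps)$ of $2\Pi(x'\otimes y')$,
which is a multiple of a product of two Slater determinants. Normalize it to
get $\varphi$.
\end{proof}

\begin{Theorem}\label{th:anti}
There is an absolute constant $\kappa>0$ such that every state $\sigma$
supported on $\sH_-$ satisfies
\[
E_c(\sigma)\ge\ln2+\kappa\,\delta(\sigma)^2 .
\]
In particular $E_c(\sigma)=\ln2$ if and only if $\sigma\in\sS$.
\end{Theorem}
\begin{proof}
By duality for the trace norm there is a Hermitian $H$ on $\sH_-$ with
$\|H\|_\infty\le1$, $\Tr H\sigma=\delta(\sigma)/2$, and $\Tr H\omega\le0$ on
$\sS$. The last property also holds for $\bar H$. For small $s\ge0$ let
$D=(1-sH)^{-1/2}$ on $\sH_-$ and $D=0$ on its complement. For $\psi$ and $\eps$
as in Lemma \ref{lem:two},
\[
\langle\psi,(1-sH)\otimes(1-s\bar H)\psi\rangle
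\ge1-s^2-O(s\sqrt\eps)\ge(1-2\eps)(1-O(s^2)).
\]
Since $\|\psi\|_4^4\le\frac14(1-2\eps)^2$, we obtain
$\nu(D\otimes\bar D)\le\frac14(1+O(s^2))$. Lemma \ref{lem:pair} gives
$E_c(\sigma)\ge\ln2+s\,\delta(\sigma)-O(s^2)$. Take for $s$ a small multiple of
$\delta(\sigma)$. Finally, $E_c\le E_f\le\ln2$ on $\sS$.
\end{proof}

\begin{Proposition}\label{prop:top}
Every state with $c=-\Tr F\rho$ satisfies $E_c(\rho)\ge\ln2-4(1-c)^{1/3}$.
\end{Proposition}
\begin{proof}
The case $c=1$ is in Theorem \ref{th:anti}. Otherwise let $D=P_-+sP_+$ with
$s^3=(1-c)/2$. Then $\|D\otimes D-\Pi\|_\infty\le s$, so Lemma \ref{lem:two}
gives $\nu(D\otimes D)^{1/4}\le2^{-1/2}+s$. Also $\Tr\rho D^{-2}\le1+s$. Lemma
\ref{lem:pair} yields $E_c(\rho)\ge\ln2-(2\sqrt2+2)s$.
\end{proof}

\subsection{Propositions and theorems: general antisymmetric weight}
Until Theorem \ref{th:main}, fix a unit vector $\psi$ on $AA':BB'$, where $A'$
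and $B'$ are arbitrary. Let $T$ be its coefficient matrix, and let
$\rho_{AA'},\rho_A,\rho_B$ denote its marginals.

\begin{Definition}[loss]
A frame is a finite family of vectors $x\in\CC^d$ with
$\sum_x|x\rangle\langle x|=1$. For frames $\{x\}$ on $A$ and $\{y\}$ on $B$, let
$T(x,y)$ be the matrix of $(\langle x|\otimes\langle y|)\psi$ on $A':B'$, and
let $\pi_{xy}=\|T(x,y)\|^2$. The loss of the two frames is
\[
E(T)-\sum_{x,y}\pi_{xy}\,E\bigl(T(x,y)/\sqrt{\pi_{xy}}\bigr).
\]
We fix a number $I>0$ such that every pair of frames has loss at most $I$.
\end{Definition}

\begin{Notation}[basis]
On both $A$ and $B$ we use an orthonormal basis $\{|a\rangle\}$ that
diagonalizes $\rho_A-\rho_B$. Put $p_{ab}=\langle b|\rho_A|a\rangle$,
$q_{ab}=\langle b|\rho_B|a\rangle$, $p_a=p_{aa}$ and $q_a=q_{aa}$. Since
$p_{ab}=q_{ab}$ for $a\ne b$,
\begin{equation}\label{eq:t}
t:=\Tr\rho_A\rho_B=\sum_{a,b}p_{ba}q_{ab}
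=\sum_ap_aq_a+\sum_{a\ne b}|p_{ab}|^2 .
\end{equation}
\end{Notation}

The first lemma resolves the loss of this basis into scales.

\begin{Lemma}\label{lem:scale}
There is a real $\zeta$ with the following property. For $i\in\mathbb Z$ put
$\theta_i=e^{\zeta-i}$, and let $T^{(i)}$ be the part of the singular value
decomposition of $T$ with squared singular values at most $\theta_i$. Then for
any matrices $Z^i_{ab}$, finitely many of them nonzero,
\[
\sum_i\sum_{a,b}\Bigl(2\operatorname{Re}\langle Z^i_{ab},T^{(i)}(a,b)\rangle
-\|Z^i_{ab}\|^2-\theta_i\pi_{ab}\rank Z^i_{ab}\Bigr)\le I .
\]
\end{Lemma}
\begin{proof}
By the Eckart--Young theorem,
\[
\Phi_\theta(X):=\Tr\min(XX^*,\theta)=\min_K\bigl(\theta\rank K+\|X-K\|^2\bigr).
\]
For $\|X\|=1$ we have $\int_0^1\Phi_\theta(X)\,d\theta/\theta=1+E(X)$. The
function
\[
g(\theta)=\Phi_\theta(T)-\sum_{a,b}\Phi_{\theta\pi_{ab}}(T(a,b))
\]
vanishes for $\theta\ge1$, so $\int_0^\infty g(\theta)\,d\theta/\theta$ is the
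loss of the basis.

Split $T=T_>+T_\le$ according to the squared singular values, at $\theta$. Then
$\Phi_\theta(T)=\theta\rank T_>+\sum_{a,b}\|T_\le(a,b)\|^2$. For the block
$T(a,b)$ choose $K=T_>(a,b)+Z_{ab}$, which has rank at most
$\rank T_>+\rank Z_{ab}$. Since $\sum\pi_{ab}=1$, this gives
\[
g(\theta)\ge\sum_{a,b}\bigl(2\operatorname{Re}\langle Z_{ab},T_\le(a,b)\rangle
-\|Z_{ab}\|^2-\theta\pi_{ab}\rank Z_{ab}\bigr).
\]
In particular $g\ge0$. The integral of $g$ equals
$\int_0^1\sum_ig(e^{\zeta-i})\,d\zeta$, so $\sum_ig(\theta_i)\le I$ for some
$\zeta$.
\end{proof}

\begin{Notation}[levels]
Write the singular value decomposition as $T=\sum_jT_j$ with
$T_j=V^j\Sigma_j(W^j)^T$. Here $V^j,W^j$ are isometries, and $\Sigma_j^2$ is
diagonal of size $r_j$ with entries in $(\theta_j,e\theta_j]$. Thus
$\sum_jr_j\theta_j\le1$ and $T^{(i)}=\sum_{j>i}T_j$. Put
$V^j_a=\langle a|V^j$ and $W^j_b=\langle b|W^j$, so that
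$T_j(a,b)=V^j_a\Sigma_j(W^j_b)^T$. Define
\[
f_{ab}(u)=\sum_j\langle T_j(b,a),T_{j+u}(a,b)\rangle .
\]
\end{Notation}
Since $f_{ab}(-u)=\overline{f_{ba}(u)}$, the swap of $A$ and $B$ has expectation
\begin{equation}\label{eq:F}
\langle F\rangle=\sum_{a,b}f_{ab}(0)
+2\operatorname{Re}\sum_{a,b}\sum_{u\ge1}f_{ab}(u).
\end{equation}
The next lemma controls the terms with large $u$. The remaining lemmas show
that the terms with small $u$ are negligible.

\begin{Lemma}\label{lem:window}
For any integers $m\ge1$ and $k_{ab}\ge0$,
\[
\Bigl|\langle F\rangle-\sum_{a,b}f_{ab}(0)\Bigr|
\le2\sqrt{\frac{I+2\sum_{a,b}\pi_{ab}e^{-k_{ab}}}m}
+2\sum_{a,b}\ \sum_{1\le u<k_{ab}+m}|f_{ab}(u)| .
\]
\end{Lemma}
\begin{proof}
For real $s$, apply Lemma \ref{lem:scale} to
\[
Z^i_{ab}=s\sum_{j:\ k_{ab}\le i-j<k_{ab}+m}T_j(b,a).
\]
A pair of levels $j,j+u$ enters the linear term for $m\,w_{ab}(u)$ values of
$i$, where $w_{ab}(u)=\min\{1,(u-k_{ab})_+/m\}$. So that term equals $2smw$,
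with
\[
w=\sum_{a,b}\sum_{u\ge1}w_{ab}(u)\operatorname{Re}f_{ab}(u).
\]
A pair of levels $j,j'$ enters the quadratic term for $(m-|j-j'|)_+$ values of
$i$, whatever $a,b$ are. The $T_j$ are orthogonal, so that term equals $s^2m$.
The rank term is at most
\[
\sum_{a,b}\pi_{ab}\sum_jr_j\sum_{i\ge j+k_{ab}}\theta_i
\le2\sum_{a,b}\pi_{ab}e^{-k_{ab}} .
\]
Taking $s=w$ gives $mw^2\le I+2\sum\pi_{ab}e^{-k_{ab}}$. Now use (\ref{eq:F}),
noting that $0\le w_{ab}(u)\le1$, with $w_{ab}(u)=1$ for $u\ge k_{ab}+m$.
\end{proof}

From here on, each statement about Alice's $V,p$ has an analogue for Bob's
$W,q$, with the same proof. Fix $u\ge0$. Let $V^{[j]}=V^j$ if $u=0$, and let
$V^{[j]}$ be the block row $(V^j\ \,V^{j+u})$ if $u\ge1$.

\begin{Lemma}\label{lem:flat}
For every frame on $A$, with $V^{[j]}_x=\langle x|V^{[j]}$ and
$p_x=\langle x|\rho_A|x\rangle$,
\begin{equation}\label{eq:flat}
\sum_j\theta_{j+u}\sum_x\bigl\|\,|V^{[j]}_x|-\sqrt{p_x}\,\bigr\|^2\le2I .
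\end{equation}
Also
\begin{equation}\label{eq:hell}
\sum_{a,b}\bigl(\sqrt{\pi_{ab}}-\sqrt{p_aq_b}\bigr)^2\le I .
\end{equation}
\end{Lemma}
\begin{proof}
Outcomes with $p_x=0$ can be discarded. For $\sigma\ge0$ supported on the range
of $\rho_{AA'}$, put $\sigma_x=\langle x|\sigma|x\rangle$ and
\[
\chi(\sigma)=-\Tr\sigma\ln\sigma+\sum_x\Tr\sigma_x\ln(\sigma_x/p_x).
\]
This is minus the relative entropy of $J\sigma J^*$ with respect to
$\bigoplus_x\sigma_x/p_x$, where $J$ is the isometry
$v\mapsto\bigoplus_x\langle x|v$. By joint convexity of the relative entropy,
$\chi$ is concave. It is also homogeneous, hence superadditive.

If $\sigma=UU^*$ for an isometry $U$, put $M_x=U^*|x\rangle\langle x|U$. Then
\[
\chi(\sigma)=\sum_x\Tr\bigl(M_x\ln(M_x/p_x)-M_x+p_x\bigr)
\ge\sum_x\|\sqrt{M_x}-\sqrt{p_x}\|^2,
\]
because $z\ln z-z+1\ge(\sqrt z-1)^2$. In particular $\chi\ge0$ on projectors,
and so on all $\sigma$.

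The number $\chi(\rho_{AA'})$ is the entanglement lost when only Alice measures.
By concavity of the entropy, a further measurement by Bob can only increase the
loss. So $\chi(\rho_{AA'})\le I$. Since
$\sum_j\theta_{j+u}V^{[j]}V^{[j]*}\le2\rho_{AA'}$, superadditivity gives
(\ref{eq:flat}).

Finally, $\chi(\rho_{AA'})$ is the Holevo quantity of Bob's conditional states.
For the basis, it therefore bounds the mutual information of $\pi_{ab}$, which
in turn bounds the left side of (\ref{eq:hell}).
\end{proof}

\begin{Notation}[columns and arrays]
A column $X$ is a family of matrices $X^j_a$ with $r_j$ columns such that
$\sum_aX^{j*}_aX^j_a\lesssim1$ for all $j$. An array $M$ is a family of
$r_j\times r_{j+u}$ matrices $M^j_{ab}$. Put
\[
\mu(X)=\sum_j\theta_j\sum_a\|X^j_a\|^2,\qquad
\|M\|_\theta^2=\sum_j\theta_j\sum_{a,b}\|M^j_{ab}\|^2 .
\]
Two columns define the array $(X^*Y)^j_{ab}=X^{j*}_aY^{j+u}_b$. For a set $\sR$
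of pairs $(a,b)$, put
\[
[M,N]=\sum_{(a,b)\in\sR}\sum_j
\bigl|\Tr\Sigma_jM^j_{ba}\Sigma_{j+u}(N^j_{ab})^T\bigr| .
\]
The array $\mathbf p$ has entries $p_{ab}\cdot1$ if $u=0$, and is zero if
$u\ge1$. The array $\mathbf q$ is defined in the same way.
\end{Notation}
The matrix $(p_{ab})$ is a Gram matrix of trace one, so $\mathbf p$ is also of
the form $X^*Y$. From $\sum_j\Tr\Sigma_j^2V^{j*}_aV^j_b=p_{ab}$ and its analogue
for Bob we get
\begin{equation}\label{eq:f}
\sum_{(a,b)\in\sR}|f_{ab}(u)-\delta_{u0}\,p_{ba}q_{ab}|
\le[V^*V-\mathbf p,\;W^*W-\mathbf q].
\end{equation}
The bracket is subadditive in each argument. The Cauchy--Schwarz inequality
bounds it in two ways:
\begin{align}
[M,N]&\lesssim e^{-u/2}\|M\|_\theta\|N\|_\theta,\label{eq:cs1}\\
[X^*Y,X'^*Y']&\lesssim
\min\bigl\{\sqrt{\mu(X)\mu(Y)},\ \sqrt{\mu(X')\mu(Y')}\bigr\}.\label{eq:cs2}
\end{align}
For (\ref{eq:cs2}), write the trace as
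$\langle X^j_b\Sigma_j(X'^j_a)^T,\;Y^{j+u}_a\Sigma_{j+u}(Y'^{j+u}_b)^T\rangle$.
Directly from the definitions we also have
\begin{equation}\label{eq:prod}
\begin{aligned}
\|X^*Y\|_\theta^2&\le\gamma\,\mu(X)
&&\text{if }\textstyle\sum_bY^j_bY^{j*}_b\le\gamma\text{ for all }j,\\
\|X^*Y\|_\theta^2&\le\gamma e^u\mu(Y)
&&\text{if }\textstyle\sum_aX^j_aX^{j*}_a\le\gamma\text{ for all }j.
\end{aligned}
\end{equation}

Split $V^j_a=\hV^j_a+\cV^j_a$, where $\hV^j_a$ is the part with singular values
at most $2\sqrt{p_a}$. Both parts are columns, and
$\sum_a\hV^j_a\hV^{j*}_a\le4$. Inequality (\ref{eq:flat}) for the basis and
$u=0$ gives $\mu(\cV)\le8I$.

\begin{Lemma}\label{lem:crude}
For every $u\ge0$,
\begin{gather}
\|\hV^*\hV-\mathbf p\|_\theta^2\lesssim e^uI,\label{eq:hat}\\
V^*V-\mathbf p=\Delta+\cV^*\cV\quad\text{with}\quad
\|\Delta\|_\theta^2\lesssim e^uI,\label{eq:delta}\\
\sum_{a,b}|f_{ab}(u)-\delta_{u0}\,p_{ba}q_{ab}|\lesssim e^{u/2}I.\label{eq:crude}
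\end{gather}
\end{Lemma}
\begin{proof}
The vectors
\[
x=x(a,b,z)=8^{-1/2}\bigl(\sqrt{p_b}\,|a\rangle+z\sqrt{p_a}\,|b\rangle\bigr),
\qquad z^4=1,
\]
form a frame when $(a,b)$ runs over all ordered pairs, including $a=b$. Define
$\hV^{[j]}_a$ and $\cV^{[j]}_a$ blockwise, extend them antilinearly to $x$, and
drop the index $[j]$. Both $\|\hV_x\|_\infty$ and $\sqrt{p_x}$ are
$O(\sqrt{p_ap_b})$. Singular values are $1$-Lipschitz in the norm $\|\cdot\|$
(Mirsky's inequality). Hence
\[
\|\hV_x^*\hV_x-p_x\|\lesssim\sqrt{p_ap_b}\,
\bigl(\|\,|V_x|-\sqrt{p_x}\,\|+\|\cV_x\|\bigr).
\]
Polarization gives
$\sum_zz(\hV_x^*\hV_x-p_x)=\frac12\sqrt{p_ap_b}\,(\hV_a^*\hV_b-p_{ab})$.
Therefore
\[
\sum_{a,b}\|\hV_a^*\hV_b-p_{ab}\|^2\lesssim
\sum_x\|\,|V_x|-\sqrt{p_x}\,\|^2+\sum_a\|\cV_a\|^2 ,
\]
where pairs with $p_ap_b=0$ contribute nothing on the left. Multiply by
$\theta_{j+u}$ and sum over $j$. The right side becomes $O(I)$ by
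(\ref{eq:flat}). The matrix $(\hV^*\hV-\mathbf p)^j_{ab}$ is a block of the
matrix on the left, and $\theta_j=e^u\theta_{j+u}$. This proves (\ref{eq:hat}).

With $\Delta=(\hV^*\hV-\mathbf p)+\hV^*\cV+\cV^*\hV$, (\ref{eq:delta}) follows
from (\ref{eq:hat}) and (\ref{eq:prod}).

Let $\Delta'$ be Bob's analogue of $\Delta$, and let $\sR$ contain all pairs.
The right side of (\ref{eq:f}) is at most
\[
[\Delta,\Delta']+[\Delta,\check W^*\check W]+[\cV^*\cV,\,W^*W-\mathbf q].
\]
The first term is $O(e^{u/2}I)$ by (\ref{eq:cs1}). The other two are $O(I)$ by
(\ref{eq:cs2}), because $\Delta$ and $W^*W-\mathbf q$ are signed sums of at most
three arrays of the form $X^*Y$.
\end{proof}

Inequality (\ref{eq:crude}) suffices for $u$ up to about $\ln\frac1I$. The next
lemma reaches further when $p_bq_a$ is small.

\begin{Lemma}\label{lem:fine}
Let $0<\eta\le1$ and $\max\{t,I\}\le\tau\le\eta^4/16$. For $u\ge1$ let
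\[
\sR=\{(a,b):\ e^u(p_b+\tau)(q_a+\tau)\le\eta^{10}/I\}.
\]
Then $\sum_{(a,b)\in\sR}|f_{ab}(u)|\lesssim\sqrt{\eta I}$.
\end{Lemma}
\begin{proof}
We must bound $[V^*V,W^*W]$. Note that $I\le\sqrt{\eta I}$. By (\ref{eq:cs1}),
(\ref{eq:cs2}) and Bob's version of (\ref{eq:delta}), any two columns satisfy
\begin{equation}\label{eq:half}
[X^*Y,W^*W]\lesssim\sqrt I\,\|X^*Y\|_\theta+I .
\end{equation}

\emph{Step 1: heavy indices.}
Let $\mathcal B$ be the set of $b$ with $q_b>\eta^2/4$. Let $X$ be $V$ with the
entries outside $\mathcal B$ set to zero. By (\ref{eq:t}),
$\mu(X)\le\sum_{b\in\mathcal B}p_b\le4t/\eta^2\le\eta$. The pairs with
$b\in\mathcal B$ contribute at most $[X^*\hV,W^*W]+[X^*\cV,W^*W]$. The first
term is $O(\sqrt{\eta I})$ by (\ref{eq:prod}) and (\ref{eq:half}), and so is
the second by (\ref{eq:cs2}). The pairs with $p_a>\eta/4$ are treated in the
same way, with Alice and Bob exchanged. We may thus restrict $\sR$ to
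$p_a\le\eta/4$ and $q_b\le\eta^2/4$.

\emph{Step 2: splitting the right factor of $V^*V$.}
Let $\mathcal A=\{a:p_a\le\eta/4\}$. Let $Q_j$ be the spectral projector of
$\Gamma_j=\sum_{a\in\mathcal A}\hV^j_a\hV^{j*}_a$ for $(\eta,\infty)$. Define two
columns, zero outside $\mathcal A$, by
\[
R^j_a=(1-Q_j)\hV^j_a,\qquad Y^j_a=V^j_a-R^j_a=Q_j\hV^j_a+\cV^j_a .
\]
Then $\sum_aR^j_aR^{j*}_a\le\eta$. The nonzero eigenvalues of $\Gamma_j$ are
those of the Gram matrix
\[
(\hV^{j*}_a\hV^j_{a'})_{a,a'\in\mathcal A}
=(p_{aa'})_{a,a'\in\mathcal A}\otimes1+D_j ,
\]
where this equation defines $D_j$. By (\ref{eq:t}), the first summand has
operator norm at most $\eta/4+\sqrt t\le\eta/2$. So a unit eigenvector $v$ with
eigenvalue $\gamma>\eta$ has $\langle v,D_jv\rangle\ge\gamma/2$. Hence
$\Tr Q_j\Gamma_j\le4\|D_j\|^2/\eta$. Now (\ref{eq:hat}) for $u=0$ gives
\[
\mu(Y)\lesssim I/\eta .
\]

\emph{Step 3: splitting the left factor.}
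Let $\tilde Q_j$ be the spectral projector of
$\tilde\Gamma_j=\sum_b\hV^j_b\hV^{j*}_b/(p_b+\tau)$ for $(\eta^{-2},\infty)$.
Put
\[
G^j_b=(1-\tilde Q_j)\hV^j_b,\qquad
X^j_b=V^j_b-G^j_b=\tilde Q_j\hV^j_b+\cV^j_b .
\]
Then $\sum_bG^j_bG^{j*}_b\le4$ and
$\sum_bG^j_bG^{j*}_b/(p_b+\tau)\le\eta^{-2}$. Using
$\tilde Q_j\le\eta^2\tilde\Gamma_j$, then (\ref{eq:hat}) for $u=0$, and then
(\ref{eq:t}), we get
\[
\mu(\tilde Q\hV)\le\eta^2\sum_j\theta_j\sum_{b,b'}
\frac{\|\hV^{j*}_b\hV^j_{b'}\|^2}{p_b+\tau}
\lesssim\eta^2\Bigl(1+\frac t\tau+\frac I\tau\Bigr)\lesssim\eta^2 .
\]
Thus $\mu(X)\lesssim\eta^2$.

\emph{Step 4: conclusion.}
On the remaining pairs $V^*V=V^*R+X^*Y+G^*Y$. By Steps 2 and 3 and
(\ref{eq:prod}),
\begin{gather*}
\|V^*R\|_\theta^2\le\eta,\qquad\mu(X)\mu(Y)\lesssim\eta I,\qquad
\|G^*Y\|_\theta^2\lesssim e^uI/\eta,\\
\sum_j\theta_j\sum_{a,b}\frac{\|(G^*Y)^j_{ba}\|^2}{p_b+\tau}
\lesssim e^uI/\eta^3 .
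\end{gather*}
Repeat Steps 2 and 3 for Bob with $\eta^2$ in place of $\eta$. This is allowed
because $\sqrt t\le\eta^2/4$ and $I\le\eta^4$. It gives
$W^*W=W^*R'+X'^*Y'+G'^*Y'$ with the corresponding bounds. The bracket is at most
\[
[V^*R,W^*W]+[X^*Y,W^*W]+[G^*Y,W^*R']+[G^*Y,X'^*Y']+[G^*Y,G'^*Y'].
\]
The first four terms are $O(\sqrt{\eta I})$, by (\ref{eq:half}), (\ref{eq:cs2}),
(\ref{eq:cs1}) and (\ref{eq:cs2}) respectively. For the last term, insert the
weights $p_b+\tau$ and $q_a+\tau$ into (\ref{eq:cs1}). It is then at most a
constant times
\[
e^{-u/2}\max_{(a,b)\in\sR}\sqrt{(p_b+\tau)(q_a+\tau)}\;
\sqrt{\frac{e^uI}{\eta^3}}\sqrt{\frac{e^uI}{\eta^6}}\le\sqrt{\eta I}.
\]
\end{proof}

\begin{Proposition}\label{prop:site}
We have $-\langle F\rangle\lesssim\sqrt I$. If $I$ is smaller than an absolute
constant and $\ell=\ln\frac1I$, then
\[
-\langle F\rangle\le2\sqrt{\frac I{\ell-56\ln\ell}} .
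\]
\end{Proposition}
\begin{proof}
We may assume that $\langle F\rangle\le0$ and that $I$ is small. By
(\ref{eq:crude}), $\sum_{a,b}f_{ab}(0)=t+O(I)$. Lemma \ref{lem:window} with
$m=1$ and $k_{ab}=\lceil\ell\rceil$, together with (\ref{eq:crude}), gives
$t-\langle F\rangle\lesssim\sqrt I$. This proves the first claim. It also shows
that $t\le\tau:=C\sqrt I$ for an absolute constant $C\ge1$.

Now choose
\[
\eta=\ell^{-5},\qquad m=\lfloor\ell-55\ln\ell\rfloor,\qquad
k_{ab}=\Bigl\lfloor\ln\frac{\eta^{10}}{I(p_b+\tau)(q_a+\tau)}\Bigr\rfloor-m .
\]
Since $e^m\le\eta^{11}/I$, we have
$e^{-k_{ab}}\le e\eta\,(p_b+\tau)(q_a+\tau)\le1$. So $k_{ab}\ge0$. Use
$\pi_{ab}\le2p_aq_b+2(\sqrt{\pi_{ab}}-\sqrt{p_aq_b})^2$, then (\ref{eq:t}) and
(\ref{eq:hell}), to get
\[
\sum_{a,b}\pi_{ab}e^{-k_{ab}}\lesssim\eta\bigl((t+\tau)^2+I\bigr)\lesssim\eta I .
\]
Also $k_{ab}+m\le2\ell$, and every $u<k_{ab}+m$ puts $(a,b)$ in the set $\sR$
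of Lemma \ref{lem:fine}. The hypotheses of that lemma hold for small $I$.
Lemmas \ref{lem:window} and \ref{lem:fine} now give
\[
t-\langle F\rangle\le2\sqrt{\frac{I(1+O(\eta))}m}+O(\ell\sqrt{\eta I})
=2\sqrt{\frac Im}\Bigl(1+O\Bigl(\frac1\ell\Bigr)\Bigr).
\]
Since $t\ge0$, the second claim follows.
\end{proof}

\begin{Theorem}\label{th:main}
There is an absolute constant $c_0>0$ such that the following holds for every
$d$ and every state $\rho$ on $\CC^d\otimes\CC^d$ with $c=-\Tr F\rho>0$. Always
$E_c(\rho)\gtrsim c^2$. If $c\le c_0$, then
\begin{equation}\label{eq:main}
E_c(\rho)\ge\frac{c^2}4\,(L-62\ln L),\qquad L=\ln\frac1{c^2}.
\end{equation}
\end{Theorem}
\begin{proof}
Fix $n$ and $\eps>0$. Draw a vector from an optimal decomposition of
$\rho^{\otimes n}$, and measure the pairs $A_iB_i$ in the order $i=1,\dots,n$.
Before step $i$, the pairs $i,\dots,n$ are in a pure state that depends on the
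draw and on the earlier outcomes. Let $c_i$ be the expectation of $-F_i$ in that
state. Measure $A_iB_i$ with frames whose loss is within $\eps$ of the supremum,
and let $I_i$ be this loss plus $\eps$. Then Proposition \ref{prop:site} applies
to $c_i$ and $I_i$, with the later pairs as $A'B'$.

Let $\EE$ denote the average over the draw, the outcomes and a uniformly random
$i$. Measurements on other pairs do not change the average state of pair $i$,
and the losses telescope. Hence
\[
\EE\,c_i=c,\qquad\EE\,I_i=\tfrac1nE_f(\rho^{\otimes n})+\eps .
\]
The bound $c_i\lesssim\sqrt{I_i}$ and Jensen's inequality give
$E_c(\rho)\gtrsim c^2$.

Let $J$ be the right side of (\ref{eq:main}), with $L$ large, and suppose
$E_c(\rho)<J$. Then $\EE\,I_i\le J$ for suitable $n$ and $\eps$. If
$I_i\le c^2L^4$, the second bound of Proposition \ref{prop:site} gives
$c_i\le2\sqrt{I_i/(L-60\ln L)}$. Otherwise the first bound gives
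$c_i\lesssim\sqrt{I_i}\le I_i/(cL^2)$. Averaging,
\[
c\le2\sqrt{\frac J{L-60\ln L}}+O\Bigl(\frac J{cL^2}\Bigr)
\le c\Bigl(1-\frac{\ln L}L+O\Bigl(\frac1L\Bigr)\Bigr).
\]
This is impossible for large $L$.
\end{proof}

\begin{Corollary}[The entanglement cost of Werner states]\label{cor:werner}
There is an absolute constant $\kappa'>0$ such that
\[
\kappa'\sE(c)\le E_c(\rho_{d,c})\le\sE(c)\qquad(d\ge2,\ 0<c\le1).
\]
Uniformly in $d$,
\[
E_c(\rho_{d,c})=\frac{c^2}4\Bigl(\ln\frac1{c^2}+O\Bigl(\ln\ln\frac1c\Bigr)\Bigr)
\qquad(c\to0),
\]
and $E_c(\rho_{d,c})/E_f(\rho_{d,c})\to1$ both as $c\to0$ and as $c\to1$.
\end{Corollary}
\begin{proof}
Combine $E_c\le E_f$ and (\ref{eq:vw}) with Theorem \ref{th:main} and
Proposition \ref{prop:top}.
\end{proof}

\section{Conclusion and Discussion}
Theorem \ref{th:anti} replaces the bound $\ln\frac d{d-1}$ of \cite{S} by a bound
that depends on the state and not on $d$. The power $\delta^2$ cannot be lowered.
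For $d\ge4$, the pure state with Slater coefficients $z_{12}=\sqrt{1-\eps}$ and
$z_{34}=\sqrt\eps$ costs $\ln2+h(\eps)$. For a Slater determinant the Pl\"ucker
relation gives
\[
2\operatorname{Re}\bar z_{12}z_{34}\le|z_{13}|^2+|z_{24}|^2+|z_{14}|^2+|z_{23}|^2 ,
\]
so that pure state has $\delta\ge2\sqrt{\eps(1-\eps)}$.

Theorem \ref{th:main} extends the problem to states with any excess of
antisymmetric weight, and it is sharp to leading order. The constants $\kappa$,
$\kappa'$ and $c_0$ have not been evaluated, and the constant $62$ has not been
optimized.

The equality $E_c(\rho_{d,c})=\sE(c)$ for $d\ge3$ and $0<c<1$ is not proved here.
The following example indicates why it is delicate. Let $\phi$ be a maximally
entangled vector, and consider $(1-sF_1)\,\phi_{A_1A_2}\otimes\phi_{B_1B_2}$,
normalized, with $d\sim s^{-1}\ln\frac1s$ and $s\to0$. Both pairs have
$c\sim2s$, and the entropy of entanglement is asymptotic to $s^2\ln(d^2/s^2)$.
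Per pair this is again $\frac{c^2}4\ln\frac1{c^2}$ to leading order. A proof of
equality must therefore separate this two-copy vector from the product ones by
means of lower-order terms.

\begin{thebibliography}{99}
\bibitem{HHT} P.~M.~Hayden, M.~Horodecki and B.~M.~Terhal, The asymptotic
entanglement cost of preparing a quantum state, J.~Phys.~A {\bf 34}, 6891 (2001).
\bibitem{S} T.~Shimono, Lower bound for entanglement cost of antisymmetric
states, arXiv:quant-ph/0203039.
\bibitem{Y} F.~Yura, Entanglement cost of three-level antisymmetric states,
arXiv:quant-ph/0302163.
\bibitem{CSW} M.~Christandl, N.~Schuch and A.~Winter, Entanglement of the
antisymmetric state, Commun.\ Math.\ Phys.\ {\bf 311}, 397 (2012).
\bibitem{GYZ} N.~Guo, P.~Yao and H.~Zhou, Exact multiplicativity under conjugate
pairing: QMA$(k)$ parallel repetition, channel norms, and entanglement,
arXiv:2612.47141.
\bibitem{VW} K.~G.~H.~Vollbrecht and R.~F.~Werner, Entanglement measures under
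symmetry, Phys.\ Rev.~A {\bf 64}, 062307 (2001).
\bibitem{Fang} K.~Fang, Entanglement cost of quantum depolarization,
arXiv:2610.00187.
\bibitem{Dong} D.-D.~Dong, X.-K.~Song, L.~Ye, G.~Adesso and D.~Wang, Entanglement
cost of an arbitrary state of two qubits, arXiv:2611.40180.
\bibitem{Q} Strong additivity of minimum output von Neumann entropy for all
qubit-input channels, arXiv:2612.35180.
\bibitem{AF} G.~Adesso and K.~Fang, Entanglement cost of all qubit-qudit states,
arXiv:2612.26557.
\bibitem{FGP} J.~Fu, L.~Gao and S.-J.~Park, A solution to 2-copy distillability
of Werner states, arXiv:2607.21367.
\end{thebibliography}
\end{document}
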